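\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\nf}{\mathfrak n}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Dom}{Dom}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\begin{document}

\title{Sectorial differential operators on $L^1$ and $C_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35H10, 22E30, 47D06, 46E36}

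\begin{abstract}
We determine all the left-invariant differential operators on a connected Lie group which are sectorial, or generate a semigroup, on $L^1$ or on $C_0$. The formally self-adjoint ones are exactly the weighted subcoercive operators on analytic subgroups. On any manifold, we show that a resolvent estimate in the maximum norm forces an operator of arbitrary order to satisfy a Rockland condition along a foliation of a dense open set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a linear evolution equation is well posed depends on the norm in which its solutions are measured. In $L^2$, every non-negative self-adjoint operator gives a well-posed problem, however degenerate it may be. In $L^1$ and in the maximum norm, well-posedness is usually derived either from the maximum principle, which is confined to order two, or from kernel bounds, which require some form of ellipticity.

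In this paper we show that a form of ellipticity is necessary. Let $D$ be a scalar differential operator, of any order and with smooth complex coefficients, on an open subset $V$ of a manifold. Our only hypothesis is the inequality
\begin{equation}\label{E}
\lambda\|f\|_\infty\le C\|(\lambda+D)f\|_\infty,\qquad f\in C_c^\infty(V),\quad \lambda\ge\lambda_0,
\end{equation}
which holds whenever $-D$ generates a semigroup in the maximum norm. No vector fields or weights are given in advance. We construct them from $D$.

To state the results, consider linearly independent real vector fields $X_1,\dots,X_k$ with positive integer weights $w_1,\dots,w_k$, such that $[X_i,X_j]$ is a combination of the $X_l$ with $w_l\le w_i+w_j$. The number $k$ may be smaller than the dimension. These data define at every point $x$ a graded nilpotent group $N_x$, the contraction. An operator of weighted degree at most $d$ in the $X_j$ has a principal part $P_x$, which is a left-invariant operator on $N_x$, homogeneous of degree $d$. We say that $D$ is \emph{of Agmon--Rockland type} if the $X_j$, the $w_j$ and $d$ can be chosen so that
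\[
\lambda+\dd\pi(P_x)\quad\text{is injective on smooth vectors}
\]
for every $x$, every $\lambda\ge0$ and every non-trivial irreducible unitary representation $\pi$ of $N_x$. The class contains, for instance:
\begin{itemize}
\item the elliptic operators whose principal symbol takes no negative value;
\item the sub-Laplacians on Lie groups, with or without drift;
\item the weighted subcoercive operators of ter Elst and Robinson~\cite{ER}, that is, the left-invariant operators whose principal part $P$ is such that $P+P^*$ is a positive Rockland operator.
\end{itemize}

For an operator $D$ on a manifold we prove the following.
\begin{enumerate}[(I)]
\item The set of points near which \eqref{E} holds and the set of points near which $D$ is of Agmon--Rockland type have the same closure (Theorem~\ref{teo:manifold}).
\item If \eqref{E} holds and $D$ has no local first integral, then $D$ is hypoelliptic on a dense open set (Corollary~\ref{cor:hypo}).
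\end{enumerate}
The operators $X_0-\sum X_j^2$ satisfy \eqref{E} with $C=1$, by the maximum principle. Thus (II) extends the generic case of H\"ormander's theorem~\cite{Hor} to all orders and to complex coefficients. The restriction to a dense open set cannot be removed, even for polynomial coefficients (Remark~\ref{oss:sharp}).

On a Lie group there is no exceptional set, and the classification is complete. Let $G$ be a connected Lie group with Lie algebra $\gf$ and a relatively invariant measure $\beta$, and let $D$ and $\Lc$ be left-invariant differential operators.
\begin{enumerate}[(I)]\setcounter{enumi}{2}
\item $D$ is sectorial on $L^1(\beta)$, or on $C_0(G)$, or in every Banach representation of $G$, if and only if \eqref{E} holds near the identity, and if and only if $D$ is of Agmon--Rockland type for a filtration of a subalgebra of $\gf$ (Theorem~\ref{teo:sect}). The filtration is unique up to scaling (Proposition~\ref{prop:unique}).
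\item $-\Lc$ generates a strongly continuous semigroup on these spaces if and only if $\partial_t+\Lc$ is of Agmon--Rockland type on $\R\times G$ (Theorem~\ref{teo:gen}). Holomorphic semigroups have a similar description (Theorem~\ref{teo:hol}).
\item A non-constant formally self-adjoint $\Lc$ is sectorial on $L^1(\beta)$ if and only if it is weighted subcoercive on an analytic subgroup (Theorem~\ref{teo:wsc}).
\item If $D$ is sectorial on $L^1(\beta)$ and does not come from a proper subalgebra, then the real interpolation spaces between $L^p(\beta)$ and the domain of $D$ are Besov spaces of Bruno, Calzi and Peloso~\cite{BCP} (Theorem~\ref{teo:besov}).
\end{enumerate}
The function spaces of~\cite{BCP}, which were the starting point of this work, are built from weighted subcoercive operators. By (V) and (VI), that choice is essentially forced if the exponent $p=1$ is to be included.

\medskip

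Sufficient conditions have a long history. On Lie groups, Hunt~\cite{Hunt} described the generators of convolution semigroups of probability measures, and Langlands~\cite{Lan} proved that strongly elliptic operators generate semigroups in every representation. Hebisch~\cite{Heb} and ter Elst and Robinson~\cite{ER} treated non-elliptic operators of higher order. For elliptic operators with variable coefficients, rays of minimal growth are due to Agmon~\cite{Ag}, and the estimates in the maximum norm to Masuda and Stewart (see~\cite{Ste}). Hypoellipticity under the Rockland condition is a theorem of Helffer and Nourrigat~\cite{HN}; see~\cite{DH,Str} for operators on manifolds.

Fewer necessary conditions are known. The closest result is the converse statement in~\cite[Theorem 1.1]{ER}, where the weights are fixed beforehand and Gaussian bounds for the kernel are part of the hypothesis. Langer and Maz'ya~\cite{LM} showed that contractivity on $L^p$, $p\ne2$, excludes orders larger than two. For equations with constant coefficients see~\cite{BTW}, and for the parallel problem of the stability of difference schemes see~\cite{Tho,RSC}.

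Some ideas in our proofs have classical models. De Leeuw and Mirkil~\cite{dLM} turned inequalities in the maximum norm into measures in order to characterize elliptic operators with constant coefficients. The choice of extremal weights is reminiscent of Catlin's multitype~\cite{Cat}, and induction through central quotients is used in~\cite{HN}.

\medskip

After the preliminaries of Section~\ref{sec:prel}, we show in Section~\ref{sec:filt} that every differential operator has a filtration for which its principal part involves the whole contraction. In Section~\ref{sec:hom} we prove that \eqref{E} forces such a principal part to satisfy the Agmon--Rockland condition. Section~\ref{sec:par} contains a parametrix and the stability of the condition under transposition. Statements (I)--(VI) are proved in Sections~\ref{sec:man}, \ref{sec:lie} and~\ref{sec:wsc}. A technical proof is deferred to Section~\ref{sec:proof}.

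\section{Preliminaries}\label{sec:prel}

\subsection{Representations and sectorial operators}
We identify $\gf$ with the left-invariant vector fields on $G$, and its complex enveloping algebra $U(\gf)$ with the left-invariant differential operators. The map $D\mapsto D^+$ is the anti-automorphism of $U(\gf)$ with $X^+=-X$ for $X\in\gf$. We write $D^\dag$ for the formal transpose and $D^*=\overline{D^\dag}$ for the formal adjoint. They are taken with respect to $\beta$ on $G$, and to a smooth positive density on a manifold. On graded groups we use Haar measure, so that $D^\dag=D^+$.

A \emph{representation} is a strongly continuous representation $\pi$ on a complex Banach space. The operator $\dd\pi(D)$, defined on the space $C^\infty(\pi)$ of smooth vectors, is closable, and we denote its closure by $\pi(D)$. The group acts on $C_0(G)$ and on $L^p(\beta)$, $p\in[1,\infty)$, by right translations. There $\pi(D)$ is the closure of $D$ on $C_c^\infty(G)$, and we simply write $D$.

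A closed operator $A$ is \emph{sectorial} if there is $C$ such that $\lambda+A$ is invertible and $\|(\lambda+A)^{-1}\|\le C/\lambda$ for all large real $\lambda$. For semigroup theory we refer to~\cite{ABHN}.

\subsection{Graded groups and Rockland operators}
A \emph{graded group} is a simply connected Lie group $N$ whose Lie algebra $\nf$ is graded by the positive integers. We denote its dilations by $\delta_r$ and its homogeneous dimension by $Q$, and we set $\psi_r=r^{-Q}\psi\circ\delta_{1/r}$. By $\widehat N_0$ we mean the set of non-trivial irreducible unitary representations. Since $\nf$ is nilpotent,
\begin{equation}\label{frattini}
\kf+[\nf,\nf]\ne\nf\qquad\text{for every proper subalgebra }\kf.
\end{equation}

A homogeneous $R\in U(\nf)$ of positive degree is \emph{Rockland} if $\dd\pi(R)$ is injective for every $\pi\in\widehat N_0$. In this case $R^*R$ is a positive Rockland operator. We shall use three known facts.

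\begin{prop}\label{prop:known}
Suppose $S$ is a positive Rockland operator of degree $n$ on $N$, and $\pi\in\widehat N_0$.
\begin{enumerate}
\item There is a Schwartz function $H$ with integral $1$ such that $(\ee^{-r^nS}F)(e)=\int FH_r$ for all $F\in C_c^\infty(N)$ and $r>0$.
\item There is $c>0$ such that $\langle\dd\pi(S)v|v\rangle\ge c\|v\|^2$ for all $v\in C^\infty(\pi)$.
\item The closed normal subgroup $Z$ of the elements on which $\pi$ is scalar is connected, and the moduli of the matrix coefficients of $\pi$ vanish at infinity on $N/Z$.
\end{enumerate}
\end{prop}

For (1) see~\cite[Theorem 4.2.7]{FR}, and for (2) see~\cite{HJL}. The decay in (3) is the theorem of Howe and Moore~\cite[\S\S\,6--7]{HM}. The group $Z$ is connected because, by Schur's lemma, it is the preimage of the centre of $N/(\ker\pi)^0$.

\begin{deff}
A homogeneous $P\in U(\nf)$ of degree $d>0$ is \emph{Agmon--Rockland} if $\lambda+\dd\pi(P)$ is injective for all $\lambda\ge0$ and $\pi\in\widehat N_0$. It is \emph{non-degenerate} if there is no graded ideal $\kf\neq\nf$ such that $P\in U(\kf)$.
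\end{deff}

Both conditions are empty if $N$ is trivial.

\begin{oss}\label{oss:R}
Suppose $d$ is even, and grade $N\times\R$ by giving the new variable $s$ the weight $d/2$. If $P$ is Agmon--Rockland, then $R=P-\partial_s^2$ is Rockland, since it acts as $\dd\pi(P)+\sigma^2$ in the representation $\pi\otimes\ee^{i\sigma s}$. By Proposition~\ref{prop:known}~(2), applied to $R^*R$, the operator $\lambda+\dd\pi(P)$ is then bounded below for every $\lambda\ge0$ and $\pi\in\widehat N_0$.
\end{oss}

\subsection{Weighted frames and principal parts}
A \emph{weighted frame} on an open subset $V$ of a manifold consists of real vector fields $X_1,\dots,X_k$, $k\ge0$, linearly independent at each point, and of positive integers $w_1,\dots,w_k$, such that
\begin{equation}\label{frame}
[X_i,X_j]=\sum_l c_{ij}^lX_l,\qquad c^l_{ij}\in C^\infty(V),
\end{equation}
with $c_{ij}^l=0$ if $w_l>w_i+w_j$. The associated \emph{filtration} is the family of bundles spanned by $\{X_j\colon w_j\le s\}$, $s>0$. For $x\in V$, let $\nf_x$ be the graded Lie algebra with a basis $Y_1,\dots,Y_k$ of degrees $w_1,\dots,w_k$ and with
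\[
[Y_i,Y_j]=\sum_{w_l=w_i+w_j}c_{ij}^l(x)Y_l,
\]
and let $N_x$ be its group.

For $\alpha\in\N^k$ put $X^\alpha=X_1^{\alpha_1}\cdots X_k^{\alpha_k}$ and $[\alpha]=\sum\alpha_jw_j$. We say that $D$ has \emph{degree at most $d$} if
\[
D=\sum_{[\alpha]\le d}a_\alpha X^\alpha,\qquad a_\alpha\in C^\infty(V).
\]
The $a_\alpha$ are unique. The \emph{principal part} of $D$ at $x$ is $P_x=\sum_{[\alpha]=d}a_\alpha(x)Y^\alpha$.

Reordering a product by means of \eqref{frame} shows that, under composition, degrees add and principal parts multiply (cf.~\cite[Proposition 4.2]{BCP} and~\cite{DH}). Hence these notions depend only on the filtration. Moreover, $D^\dag$ has degree at most $d$ and principal part $P_x^+$. We may multiply $d$ and all the weights by the same integer, so we always take $d$ even.

\begin{deff}
An operator $D$ is \emph{of Agmon--Rockland type} on $V$ if there are a weighted frame on $V$ and $d>0$ such that $D$ has degree at most $d$ and every $P_x$, $x\in V$, is Agmon--Rockland. When $D\in U(\gf)$ we require the frame to be left-invariant. It is then a basis of a subalgebra $\hf$ with a filtration $(\hf_s)$, and we omit the index $x$.
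\end{deff}

Fix $x\in V$ and identify $N_x$ with $\R^k$ through $u\mapsto\exp\sum u_jY_j$. By the theorem of Frobenius, the map $\Phi(u)=\exp(\sum u_jX_j)x$ embeds a small ball $B\subseteq\R^k$ centred at $0$ as an open subset of the leaf through $x$. If $D$ has degree at most $d$, there is therefore an operator $\widetilde D$ on $B$ such that $(Df)\circ\Phi=\widetilde D(f\circ\Phi)$. The next result is a form of the nilpotent approximation of~\cite{Met,RS}, and we prove it in Section~\ref{sec:proof}.

\begin{prop}\label{prop:freeze}
Suppose $D$ has degree at most $d$, and $\chi\in C_c^\infty(B)$ equals $1$ near $0$. Put $Tg=P_x(\chi g)-\chi\widetilde Dg$.
\begin{enumerate}
\item If $h\in C_c^\infty(\R^k)$, then $r^d[\widetilde D(h\circ\delta_{1/r})]\circ\delta_r\to P_xh$ uniformly as $r\to0^+$.
\item There is a continuous seminorm $\|\cdot\|_*$ on the Schwartz space $\Sc(\R^k)$ such that, for all $\psi\in\Sc(\R^k)$ and $r\in(0,1]$,
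\[
\|(\chi\widetilde D)^\dag\psi_r\|_1\le r^{-d}\|\psi\|_*,\qquad\|T^\dag\psi_r\|_1\le r^{1-d}\|\psi\|_*.
\]
\end{enumerate}
\end{prop}

\section{The filtration of an operator}\label{sec:filt}

No estimate is assumed in this section.

\begin{prop}\label{prop:max}
Suppose $D$ is a differential operator on a non-empty open set $V$. On some non-empty open subset of $V$ there is a weighted frame for which $D$ has degree at most $d$, for some $d>0$, and every $P_x$ is non-degenerate. If $D\in U(\gf)$, the frame can be taken left-invariant.
\end{prop}

\begin{proof}
\textsc{Step I.} After shrinking $V$, we may assume that $D$ has order at most $m$, with $m\ge1$. Consider the families $\mathbf X=(X_1,\dots,X_k)$ of linearly independent real vector fields, each family defined on some non-empty open subset of $V$, which satisfy \eqref{frame} and for which $D=\sum_{|\alpha|\le m}a_\alpha X^\alpha$. Coordinate vector fields form such a family. From now on we consider only the families for which $k$ is as small as possible.

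Let $\Pi(\mathbf X)$ be the polyhedron of the $w\in\R^k$ such that
\[
w_j\ge\frac1m\ \text{ for all }j,\qquad w_l\le w_i+w_j\ \text{ if }c_{ij}^l\not\equiv0,\qquad\alpha\cdot w\le1\ \text{ if }a_\alpha\not\equiv0.
\]
It contains $(1/m,\dots,1/m)$. We claim that it is bounded. Otherwise it contains a half-line with direction $z\ne0$. Then $z_j\ge0$ for all $j$, $z_l\le z_i+z_j$ if $c_{ij}^l\not\equiv0$, and $\alpha\cdot z=0$ if $a_\alpha\not\equiv0$. So the $X_j$ with $z_j=0$ form a shorter family of the same kind, against the minimality of $k$.

For given $k$ and $m$, only finitely many polyhedra can occur. Hence there are $\mathbf X$ and a vertex $w$ of $\Pi(\mathbf X)$ at which $w_1+\dots+w_k$ attains its maximum over all families and all points of their polyhedra. The $w_j$ are rational, so that multiplication by an even common denominator $d$ gives a weighted frame for which $D$ has degree at most $d$. In the rest of the proof we keep the normalization $d=1$.

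\textsc{Step II.} A linear form $\xi$ on $\nf_x$ which vanishes on $[\nf_x,\nf_x]$ extends to a derivation $\partial_\xi$ of $U(\nf_x)$, namely
\[
\partial_\xi Y^\alpha=\sum_j\alpha_j\,\xi(Y_j)\,Y^{\alpha-e_j}.
\]
For each weight $s$, let $\mathcal K_s(x)$ be the space of such forms for which $\xi(Y_j)=0$ when $w_j\ne s$, and $\partial_\xi P_x=0$. If $P_x\in U(\kf)$ for a proper graded ideal $\kf$, then by \eqref{frattini} some $\mathcal K_s(x)$ is non-zero.

Each $\mathcal K_s(x)$ is the kernel of a real matrix which depends smoothly on $x$. On a smaller open set, all these kernels have constant dimension. It suffices to show that they vanish there.

If $\mathcal K_s$ does not vanish, it has a smooth local section $\xi$ without zeros. Change the $X_j$ of weight $s$ by a smooth invertible matrix, so that $\xi$ becomes the coordinate dual to a single vector $Y_n$. The new family $\mathbf X'$ defines the same filtration, so $w\in\Pi(\mathbf X')$. For its coefficients, the two conditions on $\xi$ say that
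\[
c_{ij}^n\equiv0\ \text{ if }w_n=w_i+w_j,\qquad a_\alpha\equiv0\ \text{ if }\alpha\cdot w=1\text{ and }\alpha_n>0.
\]
Thus $w+\eps e_n\in\Pi(\mathbf X')$ for small $\eps>0$, against the choice of $w$.

If $D\in U(\gf)$, the same argument applies to left-invariant families, all the coefficients being constant.
\end{proof}

\begin{prop}\label{prop:unique}
Suppose $D\in U(\gf)$ is of Agmon--Rockland type, with filtration $(\hf_s)$ and degree $d$. If $D$ has degree at most $d'$ for the filtration $(\hf'_s)$ of another left-invariant weighted frame, then $\hf_{sd}\subseteq\hf'_{sd'}$ for all $s>0$. In particular, $\hf$ is the smallest subalgebra with $D\in U(\hf)$, and $(\hf_{sd})_{s>0}$ depends only on $D$.
\end{prop}

\begin{proof}
By scaling, we may assume that $d=d'$. Choose a basis $(X_j)$ of $\gf$ compatible with both flags. Let $w_j$ and $w_j'$ be the two weights of $X_j$, taken to be $\infty$ outside $\hf$ and $\hf'$ respectively. Let $\kf\subseteq\nf$ be the span of the $Y_j$ with $w_j'\le w_j<\infty$.

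If $Y_i,Y_j\in\kf$ and $Y_l$ occurs in $[Y_i,Y_j]$, then $w_l'\le w_i'+w_j'\le w_i+w_j=w_l$. So $\kf$ is a subalgebra. Every monomial $Y^\alpha$ of $P$ satisfies $\sum\alpha_jw_j'\le d=\sum\alpha_jw_j$, hence has a factor in $\kf$. If $\kf\neq\nf$, then by \eqref{frattini} there is a non-trivial unitary character of $N$ whose differential vanishes on $\kf$, and therefore on $P$. This is impossible. Thus $w_j'\le w_j$ for all $j$, as claimed.

For the minimality of $\hf$, observe that any basis of a subalgebra, with all weights equal to $1$, is a weighted frame.
\end{proof}

\section{Homogeneous operators and the maximum norm}\label{sec:hom}

The next theorem is the main step of the paper.

\begin{teo}\label{teo:hom}
Suppose $P$ is a non-degenerate homogeneous operator of degree $d>0$ on a graded group $N$, and
\begin{equation}\label{Ehom}
|h(e)|\le C\|(1+P)h\|_\infty,\qquad h\in C_c^\infty(N).
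\end{equation}
Then $P$ is Agmon--Rockland.
\end{teo}

\begin{proof}
\textsc{Step I.} By the Hahn--Banach theorem, there is a finite complex measure $\rho$ on $N$ such that
\begin{equation}\label{rho}
h(e)=\int_N(1+P)h\,\dd\rho
\end{equation}
for $h\in C_c^\infty(N)$. Multiplying by cut-off functions $\chi\circ\delta_\eps$ and letting $\eps\to0$, we extend \eqref{rho} to the smooth $h$ which are bounded together with their left-invariant derivatives.

Assume that $\dd\pi(P)v=-\lambda v$ for some $\pi\in\widehat N_0$, $\lambda\ge0$ and some smooth unit vector $v$. The function $h^r(x)=\langle\pi(\delta_rx)v|v\rangle$ satisfies $Ph^r=-\lambda r^dh^r$, so that
\[
1=(1-\lambda r^d)\int_Nh^r\,\dd\rho,\qquad r>0.
\]
If $\lambda>0$, this fails at $r=\lambda^{-1/d}$. Hence $\lambda=0$, and $\int h^r\,\dd\rho=1$ for all $r>0$.

\textsc{Step II.} Let $K=\{x\in N\colon\pi(\delta_rx)=I\text{ for all }r>0\}$. This is a proper closed normal subgroup, invariant under dilations. It is therefore connected, and its Lie algebra $\kf$ is a proper graded ideal. We claim that
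\begin{equation}\label{mean}
\lim_{t\to\infty}\frac1t\int_0^th^r(x)\,\dd r=\mathbf 1_K(x),\qquad x\in N.
\end{equation}
Let $Z=\exp\mathfrak z$ be as in Proposition~\ref{prop:known}~(3). There is a real linear form $\ell$ such that $\pi(\exp Y)=\ee^{i\ell(Y)}I$ for $Y\in\mathfrak z$. If $x=\exp Y$, then $r\mapsto\delta_rY$ is a polynomial curve which vanishes at $r=0$. If this curve is not contained in $\mathfrak z$, it tends to infinity in $\nf/\mathfrak z$, and $h^r(x)\to0$. If it is contained in $\mathfrak z$, then $h^r(x)=\ee^{i\ell(\delta_rY)}$. The polynomial $\ell(\delta_rY)$ is zero when $x\in K$. Otherwise it is not constant, and the means in \eqref{mean} tend to $0$ by van der Corput's lemma. This proves the claim.

By Step I and dominated convergence, we obtain
\begin{equation}\label{mass}
\rho(K)=1.
\end{equation}

\textsc{Step III.} We show that \eqref{rho} and \eqref{mass} imply $P\in U(\kf)$, which contradicts non-degeneracy. Let $W_1,\dots,W_q$ be a homogeneous basis of a complement of $\kf$, and write
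\[
P=\sum_\alpha P_\alpha W^\alpha,\qquad P_\alpha\in U(\kf)\text{ homogeneous}.
\]
Choose $\gamma$ with $P_\gamma\ne0$ and with $n=|\gamma|=\gamma_1+\dots+\gamma_q$ as large as possible, and assume that $n\ge1$.

Let $y=(y_1,\dots,y_q)$ be the exponential coordinates on $N/K$ associated with the $W_j$, regarded as functions on $N$. Take $\eta\in C_c^\infty(\R^q)$ equal to $y^\gamma/\gamma!$ near $0$, and set $\eta^\eps=\eps^n\eta(y/\eps)$. At $y=0$ the top order part of $W^\nu$ is $\partial_y^\nu$. Hence, for $|\nu|\le n$, the functions $W^\nu\eta^\eps$ are bounded uniformly in $\eps\in(0,1]$. As $\eps\to0$, they converge pointwise to $\mathbf 1_K$ if $\nu=\gamma$, and to $0$ otherwise.

The elements of $U(\kf)$ commute with multiplication by functions of $y$. So, for $g\in C_c^\infty(N)$,
\[
P(\eta^\eps g)=\sum_\alpha\sum_{\nu\le\alpha}\binom\alpha\nu(W^\nu\eta^\eps)\,P_\alpha W^{\alpha-\nu}g\longrightarrow\mathbf 1_K\,P_\gamma g
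\]
boundedly and pointwise, while $\eta^\eps g\to0$ uniformly. Then \eqref{rho} gives $\int_KP_\gamma g\,\dd\rho=0$. Replacing $g$ with $g\circ\delta_r$, we find
\[
\int_K(P_\gamma g)(\delta_rx)\,\dd\rho(x)=0,\qquad r>0.
\]
As $r\to0^+$, this yields $\rho(K)\,(P_\gamma g)(e)=0$. By \eqref{mass} and the arbitrariness of $g$, we get $P_\gamma=0$, a contradiction. Thus $n=0$, that is, $P\in U(\kf)$.
\end{proof}

\begin{cor}\label{cor:nec}
Suppose $D$ has degree at most $d$ for a weighted frame on $V$, and the inequality in \eqref{E} holds along a sequence $\lambda\to+\infty$. If $x\in V$ and $P_x$ is non-degenerate, then $P_x$ is Agmon--Rockland.
\end{cor}

\begin{proof}
Let $y\mapsto\sigma(y)$ parametrize a transversal to the leaves, with $\sigma(0)=x$. In the chart
\begin{equation}\label{chart}
(u,y)\mapsto\exp\Big(\sum u_jX_j\Big)\sigma(y),
\end{equation}
the operator $D$ involves only derivatives in $u$, and it equals $\widetilde D$ at $y=0$. Apply \eqref{E} to $g(u)\eta(y/\eps)$, where $g$ has small support and $\eta$ is a test function with $|\eta|\le\eta(0)=1$. Letting $\eps\to0$, we get
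\[
\lambda|g(0)|\le C\|(\lambda+\widetilde D)g\|_\infty.
\]
Now take $g=h\circ\delta_{1/r}$, with $h\in C_c^\infty(\R^k)$ and $r=\lambda^{-1/d}$. Divide by $\lambda$ and let $\lambda\to+\infty$. By Proposition~\ref{prop:freeze}~(1), $P_x$ satisfies \eqref{Ehom}, and Theorem~\ref{teo:hom} applies.
\end{proof}

\begin{oss}
Corollary~\ref{cor:nec} is a practical test, since it applies to any filtration with a non-degenerate principal part. For instance, it shows that \eqref{E} fails for the Kohn Laplacian $-X^2-Y^2+i[X,Y]$ on the first Heisenberg group and for $\partial_1^2\partial_2^2$ on $\R^2$, whatever terms of lower degree are added. By the Marcinkiewicz multiplier theorem, $\partial_1^2\partial_2^2$ is sectorial on $L^p(\R^2)$ for $1<p<\infty$. So our results are specific to the endpoint exponents.
\end{oss}

\section{Parametrices and transposition}\label{sec:par}

\begin{prop}\label{prop:par}
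Suppose $D$ has degree at most $d$ for a weighted frame on $V$, $x\in V$, and $P_x$ is Agmon--Rockland. For $\lambda\ge1$ there are measures $\kappa_\lambda$ and $\epsilon_\lambda$, supported in a fixed compact subset of $V$, such that
\begin{equation}\label{par}
f(x)=\int(\lambda+D)f\,\dd\kappa_\lambda+\int f\,\dd\epsilon_\lambda,\qquad f\in C^\infty(V),
\end{equation}
with $\|\kappa_\lambda\|\le C/\lambda$ and $\|\epsilon_\lambda\|\le C\lambda^{-1/d}$.
\end{prop}

\begin{proof}
If $k=0$, then $D$ is multiplication by a function, and point masses at $x$ will do. Otherwise, let $R=P_x-\partial_s^2$ be as in Remark~\ref{oss:R}, and let $H$ be given by Proposition~\ref{prop:known}~(1) for $S=R^*R$. Put $\Psi=2d\,\overline RH$. The heat equation gives
\[
-r\frac{\dd}{\dd r}\int FH_r=2d\,r^{2d}\int(R^*RF)H_r=r^d\int(RF)\Psi_r
\]
for test functions $F$ on $N_x\times\R$. Since $H$ and $\Psi$ are Schwartz functions, this remains true for $F(u,s)=h(u)\ee^{i\sqrt\lambda s}$, where $h\in C_c^\infty(\R^k)$. For $\tau\ge0$ set
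\[
\varphi^\tau(u)=\int_\R H(u,s)\ee^{i\sqrt\tau s}\,\dd s,\qquad\psi^\tau(u)=\int_\R\Psi(u,s)\ee^{i\sqrt\tau s}\,\dd s.
\]
Every Schwartz seminorm of these functions is $O((1+\tau)^{-2})$. As $r\to0^+$, $\int FH_r$ tends to $h(0)$. Integrating over $r\in(0,1)$, we obtain
\[
h(0)=\int h\,\varphi^\lambda\,\dd u+\int_0^1r^d\int[(\lambda+P_x)h]\,(\psi^{\lambda r^d})_r\,\dd u\,\frac{\dd r}r.
\]
Take $h=\chi g$, where $g=f\circ\Phi$ and $\chi$, $T$ are as in Proposition~\ref{prop:freeze}. Then $(\lambda+P_x)h=\chi(\lambda+\widetilde D)g+Tg$. So \eqref{par} holds if $\kappa_\lambda$ and $\epsilon_\lambda$ are the images under $\Phi$ of the measures with densities
\begin{equation}\label{densities}
\int_0^1r^d\chi\,(\psi^{\lambda r^d})_r\,\frac{\dd r}r\qquad\text{and}\qquad\chi\varphi^\lambda+\int_0^1r^d\,T^\dag(\psi^{\lambda r^d})_r\,\frac{\dd r}r.
\end{equation}
By Proposition~\ref{prop:freeze}~(2), the $L^1$ norms of these densities are bounded by constant multiples of
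\[
\int_0^1\frac{r^d}{(1+\lambda r^d)^2}\frac{\dd r}r\le\frac C\lambda\qquad\text{and}\qquad\lambda^{-2}+\int_0^1\frac{\dd r}{(1+\lambda r^d)^2}\le C\lambda^{-1/d}.\qedhere
\]
\end{proof}

Formula \eqref{par} provides only a left parametrix. The next result will give a right one.

\begin{prop}\label{prop:transp}
If $P$ is Agmon--Rockland on a graded group $N$, then so are $P^*$ and $P^+$. Consequently, if $D$ is of Agmon--Rockland type, then so is $D^\dag$.
\end{prop}

\begin{proof}
Passing to conjugate representations, we see that it suffices to consider $P^*$. We argue by induction on $k=\dim N$, the case $k=0$ being empty.

Choose a homogeneous basis $Y_1,\dots,Y_k$ with $Y_k$ central, and let $N'=N/\exp(\R Y_k)$. The image $P'$ of $P$ on $N'$ is Agmon--Rockland, and by induction so is $P'^*$. In exponential coordinates $u=(u',u_k)$,
\[
Y_k=\partial_{u_k},\qquad Y_j=Y_j'+b_j(u')\partial_{u_k}\quad(j<k),
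\]
where the $Y_j'$ are left-invariant on $N'$ and the $b_j$ are polynomials.

Fix $\pi\in\widehat N_0$, and write $\dd\pi(Y_k)=i\zeta$. For $F(u)=\ee^{i\zeta u_k}f(u')$ we have $P^*F=\ee^{i\zeta u_k}D_\zeta f$, where $D_\zeta$ is obtained from $P^*$ by replacing $Y_j$ with $Y_j'+i\zeta b_j$ and $Y_k$ with $i\zeta$. For the frame $(Y_j')$, the operator $D_\zeta$ has degree at most $d$ and principal part $P'^*$. By Proposition~\ref{prop:par}, if $\lambda$ is large, then
\begin{equation}\label{half}
|f(0)|\le\tfrac12\|f\|_\infty
\end{equation}
for every bounded smooth $f$ with $(\lambda+D_\zeta)f=0$.

For such a $\lambda$, let $v$ be orthogonal to the range of $\lambda+\dd\pi(P)$. If $v'\in C^\infty(\pi)$, the function $F(x)=\langle v|\pi(x^{-1})v'\rangle$ is smooth, has the above form, and satisfies
\[
(\lambda+P^*)F(x)=\langle v|(\lambda+\dd\pi(P))\pi(x^{-1})v'\rangle=0.
\]
Then \eqref{half} gives $|\langle v|v'\rangle|\le\frac12\|v\|\|v'\|$, so that $v=0$. Thus $\lambda+\pi(P)$ has dense range for large $\lambda$.

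By Remark~\ref{oss:R}, $\lambda+\pi(P)$ is bounded below for every $\lambda\ge0$. The codimension of its range is then locally constant in $\lambda$, hence zero on the whole of $[0,\infty)$. It follows that $\lambda+\dd\pi(P^*)$ is injective for every $\lambda\ge0$.
\end{proof}

\section{Operators on manifolds}\label{sec:man}

\begin{teo}\label{teo:manifold}
Suppose $D$ is a differential operator on a manifold $M$. Let $\Omega_1$ be the union of the open sets on which \eqref{E} holds for some $C$ and $\lambda_0$, and let $\Omega_2$ be the union of the open sets on which $D$ is of Agmon--Rockland type. Then $\Omega_1\cap\Omega_2$ is dense both in $\Omega_1$ and in $\Omega_2$.
\end{teo}

\begin{proof}
Both properties pass to open subsets. If \eqref{E} holds on $V\neq\emptyset$, then Proposition~\ref{prop:max} and Corollary~\ref{cor:nec} show that $V$ meets $\Omega_2$.

Conversely, suppose $D$ is of Agmon--Rockland type on $V\ne\emptyset$. For $n\geq 1$, let $F_n$ be the set of the $x\in V$ such that
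\[
|f(x)|\le\frac n\lambda\|(\lambda+D)f\|_\infty+\frac12\|f\|_\infty\qquad\text{for all }f\in C_c^\infty(V),\ \lambda\ge n.
\]
These sets are closed in $V$, and they cover $V$ by Proposition~\ref{prop:par}. By Baire's theorem, some $F_n$ has non-empty interior. On this interior \eqref{E} holds with $C=2n$.
\end{proof}

A \emph{local first integral} of $D$ is a real smooth function $\varphi$ on a non-empty open set such that $\dd\varphi\ne0$ and $D(\varphi f)=\varphi Df$ for all $f$.

\begin{cor}\label{cor:hypo}
Suppose that \eqref{E} holds locally on $M$, or that the closure of $D$ on $C_c^\infty(M)$ is sectorial on $L^1(M)$, for some smooth positive density. Then $\Omega_2$ is a dense open set. If in addition $D$ has no local first integral, then $D$ and $D^\dag$ are hypoelliptic on $\Omega_2$.
\end{cor}

\begin{proof}
In the first case, $\Omega_2$ is dense by Theorem~\ref{teo:manifold}. In the second case, for $f\in L^1(M)$ and $g\in C_c^\infty(M)$,
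\begin{equation}\label{dual}
\Big|\int fg\Big|=\Big|\int[(\lambda+D)^{-1}f]\,(\lambda+D^\dag)g\Big|\le\frac C\lambda\|f\|_1\|(\lambda+D^\dag)g\|_\infty.
\end{equation}
So $D^\dag$ satisfies \eqref{E}, and by Proposition~\ref{prop:transp} it has the same set $\Omega_2$ as $D$.

If $D$ has no local first integral, the theorem of Frobenius shows that our frames span the whole tangent bundle. They then define filtered manifolds, on which every operator whose principal parts are Rockland is hypoelliptic~\cite[Theorem A]{DH}.
\end{proof}

\begin{oss}\label{oss:sharp}
Let $D=(\partial_x\,x\,\partial_x)^2$ on $\R$. For $z\in\R^2$,
\[
\Delta^2[f(\pm|z|^2)]=16(Df)(\pm|z|^2).
\]
Since $\Delta^2$ satisfies \eqref{E} on $\R^2$, so does $D$ on $\R$. Clearly $D$ has no local first integral. However, it annihilates the Heaviside function, so it is not hypoelliptic near $0$.
\end{oss}

\section{Sectorial operators and semigroups on Lie groups}\label{sec:lie}

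\begin{teo}\label{teo:sect}
For $D\in U(\gf)$, the following conditions are equivalent:
\begin{enumerate}
\item the inequality in \eqref{E} holds on a neighbourhood of $e$, along a sequence $\lambda\to+\infty$;
\item $D$ is of Agmon--Rockland type;
\item $\pi(D)$ is sectorial for every representation $\pi$ of $G$;
\item $D$ is sectorial on $C_0(G)$;
\item $D$ is sectorial on $L^1(\beta)$.
\end{enumerate}
\end{teo}

\begin{proof}
By Proposition~\ref{prop:max} and Corollary~\ref{cor:nec}, (1) implies (2). Clearly (3) implies (4) and (5), and (4) implies (1). If (5) holds, then $D^\dag$ satisfies (1) by \eqref{dual}. Hence $D^\dag$ satisfies (2), and so does $D$ by Proposition~\ref{prop:transp}.

It remains to prove that (2) implies (3). Let $\kappa_\lambda,\epsilon_\lambda$ be given by Proposition~\ref{prop:par} for $D$ at $x=e$. The principal part $P^+$ of $D^+$ is Agmon--Rockland by Proposition~\ref{prop:transp}. Let $\kappa_\lambda',\epsilon_\lambda'$ be the images under inversion of the corresponding measures for $D^+$. For $v\in C^\infty(\pi)$, apply the two formulae \eqref{par} to $x\mapsto\pi(x)v$ and to $x\mapsto\pi(x^{-1})v$ respectively. We obtain
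\begin{equation}\label{twosided}
\begin{aligned}
\pi(\kappa_\lambda)(\lambda+\dd\pi(D))v&=v-\pi(\epsilon_\lambda)v,\\
(\lambda+\dd\pi(D))\pi(\kappa'_\lambda)v&=v-\pi(\epsilon'_\lambda)v.
\end{aligned}
\end{equation}
Put $\varpi(x)=\max(1,\|\pi(x)\|)$ and $\|\mu\|_\varpi=\int\varpi\,\dd|\mu|$. This norm is submultiplicative under convolution, and it dominates $\|\pi(\mu)\|$. Since $\varpi$ is locally bounded, there is $\omega\geq 1$ such that $\|\epsilon_\lambda\|_\varpi$ and $\|\epsilon'_\lambda\|_\varpi$ are at most $1/2$ for $\lambda\ge\omega$. For these $\lambda$, \eqref{twosided} shows that $\lambda+\pi(D)$ is bounded below and has dense range. Thus it is invertible, and
\begin{equation}\label{res}
(\lambda+\pi(D))^{-1}=\pi(\rho_\lambda),\qquad\rho_\lambda=\sum_{n\ge0}\epsilon_\lambda^{*n}*\kappa_\lambda,\qquad\|\rho_\lambda\|_\varpi\le\frac C\lambda.
\end{equation}
The constants $\omega$ and $C$ depend on $\pi$ only through $\varpi$.
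\end{proof}

\begin{teo}\label{teo:gen}
For $\Lc\in U(\gf)$, the following conditions are equivalent:
\begin{enumerate}
\item $-\Lc$ generates a strongly continuous semigroup on $C_0(G)$;
\item $-\Lc$ generates a strongly continuous semigroup on $L^1(\beta)$;
\item $-\pi(\Lc)$ generates a strongly continuous semigroup for every representation $\pi$;
\item $\partial_t+\Lc$ is of Agmon--Rockland type on $\R\times G$.
\end{enumerate}
\end{teo}

\begin{proof}
\textsc{Step I.} Put $D=\partial_t+\Lc$, and take $F\in C_c^\infty(\R\times G)$. Suppose (1) holds, and let $(S_s)$ be the semigroup, so that $\|S_s\|\le C\ee^{Cs}$. Differentiating $s\mapsto\ee^{-\lambda s}S_sF(t-s,\cdot)$, we find
\[
F(t,\cdot)=\int_0^\infty\ee^{-\lambda s}S_s[(\lambda+D)F](t-s,\cdot)\,\dd s.
\]
Hence $D$ satisfies \eqref{E}. If (2) holds, we differentiate instead
\[
s\mapsto\ee^{-\lambda s}\int_G(S_sf)\,F(t+s,\cdot)\,\dd\beta
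\]
for $f$ in the domain of $\Lc$, and find in the same way that $D^\dag=-\partial_t+\Lc^\dag$ satisfies \eqref{E}. In both cases (4) follows from Theorem~\ref{teo:sect} and Proposition~\ref{prop:transp}. Since (3) implies (1) and (2), it remains to deduce (3) from (4).

\textsc{Step II.} Assume (4), fix $\pi$, and put $A=\pi(\Lc)$. The representations $(t,x)\mapsto\ee^{i\tau t}\pi(x)$ of $\R\times G$, $\tau\in\R$, all have the same weight $\varpi$. By \eqref{res},
\[
(\lambda+i\tau+A)^{-1}=\int_{\R\times G}\ee^{i\tau t}\pi(x)\,\dd\rho_\lambda(t,x),\qquad\lambda\ge\omega,\quad\tau\in\R.
\]
Fix a vector $v$ and a continuous linear form $v'$, and let $m_\lambda$ be the image on $\R$ of the measure $\langle\pi(x)v,v'\rangle\,\dd\rho_\lambda(t,x)$. The function $g(\zeta)=\langle(\zeta+A)^{-1}v,v'\rangle$ is bounded and holomorphic for $\Re\zeta\ge\omega$.

If $\varphi\in C_c^\infty(\R)$ and $\widetilde\varphi(\zeta)=\int\varphi(t)\ee^{-\zeta t}\,\dd t$, then Fourier inversion gives
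\[
\int_\R\varphi(t)\ee^{-\lambda t}\,\dd m_\lambda(t)=\frac1{2\pi}\int_\R(\widetilde\varphi g)(\lambda+i\tau)\,\dd\tau.
\]
By Cauchy's theorem, the right-hand side does not depend on $\lambda$. Therefore $m_\lambda=\ee^{(\lambda-\mu)t}m_\mu$ for $\lambda,\mu\ge\omega$. Since $\|m_\lambda\|\to0$ as $\lambda\to+\infty$, each $m_\mu$ is concentrated on $t<0$. So
\[
g(\lambda)=\int_\R\ee^{-(\lambda-\mu)|t|}\,\dd m_\mu(t),\qquad\lambda>\mu\ge\omega.
\]
Differentiating $j$ times in $\lambda$ and taking the supremum over $v$ and $v'$ of norm $1$, we obtain
\[
\|(\lambda+A)^{-j-1}\|\le\int_{\R\times G}\frac{|t|^j}{j!}\,\ee^{-(\lambda-\mu)|t|}\,\varpi(x)\,\dd|\rho_\mu|(t,x).
\]
Consequently,
\begin{equation}\label{series}
\sum_{j\ge0}(\lambda-\mu)^j\|(\lambda+A)^{-j-1}\|\le\|\rho_\mu\|_\varpi\le\frac C\mu.
\end{equation}

\textsc{Step III.} Fix $\lambda>\omega$, and put $a_n=(\lambda-\omega)^n\|(\lambda+A)^{-n}\|$, so that $a_1\le C$. For $n\ge2$, take $\mu=\omega+(\lambda-\omega)/n$ in \eqref{series}. Since $(1-1/n)^j\ge1/\ee$ for $j<n$, we get $a_1+\dots+a_n\le\ee Cn$. Moreover $a_n\le a_ja_{n-j}$, whence
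\[
a_n^{1/2}\le\frac1{n-1}\sum_{j=1}^{n-1}(a_ja_{n-j})^{1/2}\le\frac1{n-1}\sum_{j=1}^{n-1}a_j\le2\ee C.
\]
Thus the $a_n$ are bounded uniformly in $n$ and $\lambda$. By the Hille--Yosida theorem, $-A$ generates a strongly continuous semigroup.
\end{proof}

\begin{oss}
Working on $\R\times G$ takes care of drifts. For example, (4) holds for $\Lc=X_0+X_1^4$ with arbitrary $X_0,X_1\in\gf$. Indeed, consider the filtration generated by $X_1$ in weight $1$ and by $\partial_t+X_0$ in weight $4$. Their classes $Y_1,Y_0$ generate $\nf$, and $P=Y_0+Y_1^4$. If $(\lambda+\dd\pi(P))v=0$, taking the real part of the scalar product with $v$ gives $\lambda v=0$ and $\dd\pi(Y_1)v=0$. Then $\dd\pi(Y_0)v=0$ as well, so $v$ is invariant, and $v=0$.
\end{oss}

\begin{teo}\label{teo:hol}
For $\Lc\in U(\gf)$, the following conditions are equivalent:
\begin{enumerate}
\item $-\Lc$ generates a holomorphic semigroup on $C_0(G)$ or on $L^1(\beta)$;
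\item $-\pi(\Lc)$ generates a holomorphic semigroup for every representation $\pi$;
\item for some left-invariant weighted frame, $\Lc$ has a principal part $P$ such that $\zeta+\dd\pi(P)$ is injective whenever $\Re\zeta\ge0$ and $\pi\in\widehat N_0$.
\end{enumerate}
\end{teo}

\begin{proof}
A densely defined $-A$ generates a holomorphic semigroup if and only if $\zeta+A$ is invertible with $\|(\zeta+A)^{-1}\|\le C/|\zeta|$ for all large $\zeta$ with $\Re\zeta\ge0$. By Neumann series and compactness, this means that $\ee^{i\vartheta}A$ is sectorial for each $\vartheta\in[-\pi/2,\pi/2]$.

By Theorem~\ref{teo:sect}, both (1) and (2) then amount to saying that each $\ee^{i\vartheta}\Lc$ is of Agmon--Rockland type. By Proposition~\ref{prop:unique}, the corresponding filtrations coincide up to scaling. This is (3).
\end{proof}

\section{Weighted subcoercive operators and Besov spaces}\label{sec:wsc}

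In our terminology, \cite[Definition 4.5]{BCP} reads as follows. An operator $\Lc$ is weighted subcoercive on the analytic subgroup with Lie algebra $\hf$ if, for some left-invariant weighted frame spanning $\hf$, it has a principal part $P$ such that $P+P^*$ is a positive Rockland operator.

\begin{teo}\label{teo:wsc}
Suppose $\Lc\in U(\gf)$ is not constant. Assume that $\Lc=\Lc^*$, or that the numerical range of $\Lc$ on $C_c^\infty(G)\subseteq L^2(\beta)$ lies in a sector $\{|\arg(z+\omega)|\le\theta\}$ with $\omega\in\R$ and $\theta<\pi/2$. Then $\Lc$ is sectorial on $L^1(\beta)$ if and only if it is weighted subcoercive on an analytic subgroup of $G$.
\end{teo}

\begin{proof}
If $P+P^*$ is positive Rockland, then $\Re\langle\dd\pi(P)v|v\rangle>0$ for $v\neq0$ by Proposition~\ref{prop:known}~(2). So $P$ is Agmon--Rockland, and Theorem~\ref{teo:sect} applies.

Conversely, suppose $\Lc$ is sectorial on $L^1(\beta)$. By Theorem~\ref{teo:sect}, it has an Agmon--Rockland principal part $P$, and it is sectorial on $L^2(\beta)$. If $\Lc=\Lc^*$, it is therefore self-adjoint and bounded below there. So, under either assumption, there are $\omega\in\R$ and $\vartheta\in(0,\pi/2)$ such that
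\[
\Re\,\ee^{\pm i\vartheta}\langle(\Lc+\omega)f|f\rangle\ge0,\qquad f\in C_c^\infty(G).
\]
In the chart \eqref{chart}, take $f=h(\delta_{1/r}u)\eta(y)$, multiply by $r^{d-Q}$, and let $r\to0^+$. By left invariance and Proposition~\ref{prop:freeze}~(1), the formally self-adjoint operators
\[
B_\pm=\ee^{\pm i\vartheta}P+\ee^{\mp i\vartheta}P^*
\]
are positive on $C_c^\infty(N)$.

The same then holds for test functions with values in a Hilbert space. Taking $h(u)=\chi(\delta_\eps u)\pi(u)v$, multiplying by $\eps^Q$ and letting $\eps\to0$, we see that $\dd\pi(B_\pm)\ge0$ for every $\pi\in\widehat N_0$.

Now $B_++B_-=2\cos\vartheta\,(P+P^*)$, so $P+P^*$ is positive. If $\dd\pi(P+P^*)v=0$, then $\langle\dd\pi(B_\pm)v|v\rangle=0$, and $\dd\pi(B_\pm)v=0$ by the Cauchy--Schwarz inequality. Since $P$ is a linear combination of $B_+$ and $B_-$, we get $\dd\pi(P)v=0$, whence $v=0$. Thus $P+P^*$ is Rockland.
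\end{proof}

In particular, for these operators a resolvent bound on $L^1(\beta)$ already implies the Gaussian estimates of~\cite{ER} for the heat kernel on the subgroup.

\begin{teo}\label{teo:besov}
Suppose $D\in U(\gf)$ is not constant, is sectorial on $L^1(\beta)$, and does not belong to $U(\hf)$ for any proper subalgebra $\hf$. Let $B^{p,q}_\alpha(\beta)$ be the Besov spaces of~\cite{BCP} for the filtration of $\gf$ given by Theorem~\ref{teo:sect}, and let $d$ be the degree of $D$. Denote by $\Dom_pD$ the domain of $D$ in $L^p(\beta)$. Then, with equivalence of norms,
\[
(L^p(\beta),\Dom_pD)_{\theta,q}=B^{p,q}_{\theta d}(\beta),\qquad p\in[1,\infty),\quad q\in[1,\infty],\quad\theta\in(0,1).
\]
\end{teo}

\begin{proof}
By~\cite[Theorem 10.1]{BCP}, $(B^{p,q_0}_0,B^{p,q_0}_d)_{\theta,q}=B^{p,q}_{\theta d}$ for every $q_0$. It thus suffices to prove the continuous inclusions
\[
B^{p,1}_0\subseteq L^p\subseteq B^{p,\infty}_0,\qquad B^{p,1}_d\subseteq\Dom_pD\subseteq B^{p,\infty}_d.
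\]
Fix a weighted subcoercive operator $\Lc$ of degree $n$ for the filtration, and an integer $m>d/n$. Put $W_t=(t\Lc)^m\ee^{-t\Lc}$. For $0\le\alpha\le d$, the norm of $B^{p,\infty}_\alpha$ is equivalent to
\[
\|\ee^{-\Lc}f\|_p+\sup_{0<t\le1}t^{-\alpha/n}\|W_tf\|_p
\]
by~\cite[Theorem 7.2]{BCP}. The operators $W_t$ and $\ee^{-t\Lc}$, $t\le1$, are uniformly bounded on $L^p$, so $L^p\subseteq B^{p,\infty}_0$.

The inclusion $B^{p,1}_0\subseteq L^p$ is~\cite[Proposition 8.3]{BCP}. The operators $I$ and $D$ map $B^{p,1}_d$ continuously into $B^{p,1}_0$, and Schwartz functions are dense in $B^{p,1}_d$ by~\cite[Proposition 6.9 and Theorem 9.4]{BCP}. Hence $B^{p,1}_d\subseteq\Dom_pD$.

For the last inclusion, let $\pi$ be the representation on $L^p(\beta)$ and fix a large $\lambda$. By \eqref{twosided},
\[
(\lambda+D)^{-1}=\pi(\kappa'_\lambda)(I-\pi(\epsilon'_\lambda))^{-1}.
\]
So we have to show that $\pi(\kappa_\lambda')$ is bounded from $L^p$ to $B^{p,\infty}_d$. By \eqref{densities}, written for $D^+$, we have for $g\in C^\infty(\pi)$
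\[
\pi(\kappa'_\lambda)g=\int_0^1r^dg^r\,\frac{\dd r}r,\qquad g^r=\int\chi(u)\,(\psi^{\lambda r^d})_r(u)\,\pi(\Phi(u)^{-1})g\,\dd u.
\]
Now $\dd\pi(\Lc^m)\pi(x^{-1})g$ is the result of applying $(\Lc^m)^+$ to $x\mapsto\pi(x^{-1})g$. Integrating by parts and using Proposition~\ref{prop:freeze}~(2), we get $\|\Lc^mg^r\|_p\le Cr^{-mn}\|g\|_p$. Also $\|g^r\|_p\le C\|g\|_p$. Therefore
\[
\|W_t\,\pi(\kappa_\lambda')g\|_p\le C\|g\|_p\int_0^1r^d\min(1,t^mr^{-mn})\,\frac{\dd r}r\le Ct^{d/n}\|g\|_p.
\]
By density this holds for all $g\in L^p$, and the proof is complete.
\end{proof}

\section{Proof of Proposition~\ref{prop:freeze}}\label{sec:proof}

We regard the $X_j$ and the $c_{ij}^l$ as defined on $B$. For an operator $S=\sum b_\alpha\partial^\alpha$, define $S^{(r)}h=[S(h\circ\delta_{1/r})]\circ\delta_r$, so that
\begin{equation}\label{rescale}
S^{(r)}=\sum_\alpha r^{-[\alpha]}(b_\alpha\circ\delta_r)\,\partial^\alpha.
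\end{equation}

\textsc{Step I.} Let $\theta^l=\sum_iA_{li}(u)\,\dd u_i$ be the coframe dual to $(X_j)$. By the definition of $\Phi$, the ray $s\mapsto su$ is an integral curve of $\sum u_jX_j$. Hence the pull-back of $\theta^l$ under $(s,u)\mapsto su$ is
\[
u_l\,\dd s+\sum_i\Theta_{li}(s,u)\,\dd u_i,\qquad\Theta(s,u)=sA(su).
\]
Since $\dd\theta^l(X_j,X_n)=-c_{jn}^l$, we obtain
\begin{equation}\label{ode}
\partial_s\Theta(s,u)=I-\Gamma(su,u)\,\Theta(s,u),\qquad\Theta(0,u)=0,
\end{equation}
where $\Gamma(z,u)_{ln}=\sum_jc_{jn}^l(z)u_j$. Thus $A(u)=\Theta(1,u)$ is determined by the structure functions through a linear differential equation.

The frames $(r^{w_j}X_j^{(r)})$ on $\delta_{1/r}B$ and $(Y_j)$ on $\R^k$ have the same property with respect to rays. So they satisfy \eqref{ode} with their own structure functions. Those of the first frame are
\[
r^{w_j+w_n-w_l}\,c_{jn}^l\circ\delta_r.
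\]
As $r\to0^+$, they converge to the structure constants of $\nf_x$, locally uniformly with all their derivatives. By \eqref{ode}, the corresponding matrices $A$ converge in the same sense, and so do their inverses. Therefore $r^{w_j}X_j^{(r)}\to Y_j$. Consequently
\begin{equation}\label{conv}
r^d\widetilde D^{(r)}\to P_x,
\end{equation}
in the sense of locally uniform convergence of the coefficients. This proves (1).

\textsc{Step II.} Write $T=\sum b_\alpha\partial^\alpha$, with $b_\alpha\in C_c^\infty(B)$. Near $0$ we have $T=P_x-\widetilde D$. By \eqref{rescale} and \eqref{conv}, $r^{d-[\alpha]}b_\alpha\circ\delta_r\to0$ locally uniformly. So the Taylor series of $b_\alpha$ at $0$ contains no monomial $u^\gamma$ with $[\gamma]\le[\alpha]-d$. By Taylor's formula, $T$ is a finite sum of operators $b\,u^\gamma\partial^\alpha$ with $b\in C_c^\infty(\R^k)$ and $[\gamma]\ge[\alpha]-d+1$. For such a term and $r\le1$,
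\[
\|\partial^\alpha(b\,u^\gamma\psi_r)\|_1=r^{[\gamma]}\big\|\partial^\alpha\big(b\,(u^\gamma\psi)_r\big)\big\|_1\le Cr^{[\gamma]-[\alpha]}\sum_{\nu\le\alpha}\|\partial^\nu(u^\gamma\psi)\|_1.
\]
This gives the second estimate in (2).

For $\chi\widetilde D$ in place of $T$, the functions $r^{d-[\alpha]}b_\alpha\circ\delta_r$ remain locally bounded by \eqref{conv}. The same argument then applies with $[\gamma]\ge[\alpha]-d$, and gives the first estimate.\qed

\end{document}
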